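# Quantified Derandomization of Linear Threshold Circuits in Polynomial Time and Below Base Two

Claude

*Autonomous unpublished manuscript*

## Abstract

Quantified derandomization asks for the majority output of a circuit that has very few exceptional inputs. Tell (2017) solved this problem for depth-$d$ linear threshold circuits with $n^{1+\epsilon}$ wires and about $2^{n^{1-\delta}}$ exceptional inputs, where $\delta=d\cdot30^{d-1}\epsilon$, in time $n^{O((\log\log n)^2)}$. We solve it in *polynomial time* with $\delta=4c^d\epsilon$, for an absolute constant $c<2$.

Our algorithm finds a large subcube on which the circuit is constant. Even the existence of such subcubes was previously known only with base $2$ (Zhou and Li, 2026). We therefore also obtain the first wire lower bound for parity of the form $n^{1+\Omega(c^{-d})}$ with $c<2$.

## 1 Introduction

The *quantified derandomization* problem of Goldreich and Wigderson [GW14] has a parameter $B=B(n)$. We are given a circuit on $n$ bits that either accepts all but at most $B$ inputs or rejects all but at most $B$ inputs. The task is to decide deterministically which case holds.

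Tell [Tel17] gave the first algorithm for this problem for linear threshold circuits of arbitrary constant depth $d$. It handles $n^{1+2^{-10d}}$ wires and $B=2^{n^{1-1/5d}}$ in time $n^{O((\log\log n)^2)}$. More generally, it handles $n^{1+\epsilon}$ wires and $B=\frac1{10}2^{n^{1-\delta}}$ for $\delta=d\cdot30^{d-1}\epsilon$.

The base of the exponential dependence on $d$ is the central parameter. Chen and Tell [CT19] showed that a $2^{n^{o(1)}}$-time algorithm for $n^{1+1.61^{-d}}$ wires and $B=2^{n^{1-1.61^{-d}}}$ would imply $\mathcal{NEXP}\not\subseteq\mathcal{TC}^0$. To our knowledge, neither the base $30$ nor the running time has been improved. For the related task of proving lower bounds, the best known base is $2$ [ZL26]. In this work we go below both bases, in polynomial time.

### 1.1 Our results

#### 1.1.1 A polynomial-time quantified derandomization algorithm

**Theorem 1.1** (quantified derandomization below base two). *There are an absolute constant $c<2$ and a deterministic polynomial-time algorithm with the following property. Let $d\ge2$ and $\epsilon>0$ satisfy $\delta=4c^d\epsilon<1$, let $n$ be sufficiently large, and let $B=2^{n^{1-\delta}}$. Given a depth-$d$ linear threshold circuit with $n$ inputs and at most $n^{1+\epsilon}$ wires:*

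1. *The algorithm accepts if the circuit accepts all but at most $B$ inputs.*
2. *The algorithm rejects if the circuit rejects all but at most $B$ inputs.*

For $B=2^{n^{1-1/5d}}$ this allows $n^{1+c^{-d}/20d}$ wires. The polynomial bounding the running time does not depend on $d$. The weights are arbitrary, and wires may skip layers. As in [Tel17], the algorithm reads the description of the circuit.

We have not optimized $c$, and our proof gives only $2-c\approx10^{-12}$. Numerically, almost all of the improvement is in the step from $30$ to $2$. The strict inequality matters because base $2$ is a proven limit for a natural class of layer-by-layer arguments (see Section 2.1).

#### 1.1.2 Constant subcubes and a lower bound for parity

**Theorem 1.2** (finding a constant subcube). *There are absolute constants $c<2$ and $C$, and a deterministic polynomial-time algorithm, with the following property. Given a depth-$d$ linear threshold circuit with $n$ inputs and at most $W\ge n$ wires, where $n$ exceeds an absolute constant, the algorithm finds a subcube on which the circuit is constant, of dimension at least*
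$$\left\lfloor \frac{n}{2\,\Gamma^{3c^d}}\right\rfloor,\qquad\text{where }\Gamma=\frac Wn\log^CW.$$

**Corollary 1.3** (a lower bound for parity). *For every fixed $d$, depth-$d$ linear threshold circuits for parity on $n$ bits require $n^{1+c^{-d}/3-o(1)}$ wires.*

For all sufficiently large $d$, this improves the bound of [ZL26].

#### 1.1.3 Explicit bounds for small depth

A simpler use of our tools gives better numbers at small depths. Let
$$a_i=\tfrac65\,2^i-\tfrac15\left(-\tfrac12\right)^i-1,$$
so that $a_0=0$, $a_1=\frac32$ and $a_2=\frac{15}4$.

**Theorem 1.4** (explicit exponents). *Let $d\ge2$ and $a_{d-1}\epsilon<\delta<1$. Quantified derandomization of depth-$d$ linear threshold circuits with $n^{1+\epsilon}$ wires and $B=2^{n^{1-\delta}}$ can be solved in deterministic polynomial time. If the output gate has polynomially bounded integer weights, then $a_{d-2}\epsilon<\delta<1$ suffices.*

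For example, we can handle $n^{5/3-\gamma}$ wires and $B=2^{n^\gamma}$, both for depth-two linear threshold circuits and for depth-three majority circuits. The depth-two result of [Tel17] handles $n^{3/2-\gamma}$ wires, though it has the advantage of being black-box.

### 1.2 Organization

Section 2 reviews previous work, Section 3 outlines the proof, and Section 4 contains preliminaries. Section 5 proves Theorems 1.1 and 1.2 and Corollary 1.3. Section 6 proves Theorem 1.4, and Section 7 poses an open problem.

## 2 Background and previous work

### 2.1 Lower bounds for linear threshold circuits

Impagliazzo, Paturi and Saks [IPS97] eliminated layers one at a time to prove a wire lower bound for parity with base $1+\sqrt2$. Paturi and Saks [PS94] gave an upper bound whose base is the golden ratio $\phi\approx1.618$.

Zhou and Li [ZL26] recently lowered the base of the lower bound to $2$. Theirs is the closest work to ours, and the numbers $a_i$ come from their recurrence. Their restriction is shown to exist by the probabilistic method. They also prove that their one-layer estimate is optimal, up to logarithmic factors, among schemes that fix variables independently with biases bounded away from $\pm1$ [ZL26, Thm. 1.9]. We avoid this obstruction by passing information from one layer to the next.

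### 2.2 Derandomization of threshold circuits

The algorithm of [Tel17] derandomizes the restrictions of Chen, Santhanam and Srinivasan [CSS16]. Kabanets and Lu [KL18] treated polynomial threshold gates in quasi-polynomial time. Hatami, Hoza, Tal and Tell [HHTT21] constructed a pseudorandom generator for $n^{1+\delta}$ wires with seed length $O(n^{1-\delta})$, where $\delta=2^{-O(d)}$. This solves the standard derandomization problem, but in time $2^{O(n^{1-\delta})}$.

### 2.3 Slicing the hypercube

We use three ideas from lower bounds on the number of hyperplanes needed to slice all edges of the cube:

- Yehuda and Yehudayoff [YY21] remove heavy columns of the weight matrix while repeatedly renormalizing its rows.
- Klein [Kle22] shifts the center of the cube by a random combination of normal vectors, and then rounds to a vertex.
- Sauermann and Xu [SX25] add a second shift, using only the hyperplanes that remain close after the first.

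Lemma 5.2 is a deterministic, weighted version of this combined strategy for sparse layers. Stronger slicing bounds have just appeared [Sli26], and we do not use them.

## 3 Overview of the proof

As in [Tel17], we find more than $B$ inputs on which the circuit simplifies. Our simplifications are exact, so no approximation has to be preserved across layers.

### 3.1 Where base two comes from

Let $H$ be the total number of wires per live variable, and let $\Delta$ count only the wires that leave variables. Suppose we find a point around which a typical bottom gate stays non-constant with probability $p\sigma$ when a $p$-fraction of the variables is freed. With $p\approx1/(\Delta\sigma)$, almost every gate becomes a constant or a literal. The new parameters are $H\Delta\sigma$ and $H\sigma$.

One random shift gives $\sigma\approx\sqrt\Delta$. The resulting linear map on $(\log H,\log\Delta)$ has leading eigenvalue $2$.

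### 3.2 Going below base two

For gates of fan-in polynomially larger than $\Delta$, a second shift reduces $\sigma$ by a polynomial factor. The obstruction in [ZL26] consists of gates of fan-in $\Delta$ that are *balanced*, meaning that the threshold is not much larger than the norm of the weights. We make balanced gates rare while eliminating the *previous* layer.

To do this, we first restrict only to density about $L\Delta^{-3/2}$, where $L=\Delta^{1/90}$. At this density, the second shift allows us to reduce every large gate to one variable. Small gates rarely contain three live variables, so we can reduce them to two. Each gate of the next layer is then the sign of a *quadratic* polynomial.

We still have to reduce the density by a factor of $L$. We use the variables fixed in this reduction to unbalance those polynomials, at no additional cost. The next layer then has a polynomially smaller $\sigma$ at every fan-in. Gaining such a factor in every second layer makes the base smaller than $2$.

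Every random choice is removed either by enumeration or by conditional expectations, where each term depends on at most two linear forms.

## 4 Preliminaries

### 4.1 Circuits and restrictions

Inputs lie in $\{-1,1\}^n$. A gate $g=(w,\theta)$ outputs $1$ if $\langle w,y\rangle\ge\theta$, and $-1$ otherwise. Weights and thresholds are integers given in binary; every real-weight gate has such a representation. Layer $i$ consists of the gates whose longest path from a variable has length $i$. We write $o_g$ for the fan-out of $g$. An *input wire* is a wire that leaves a variable.

Throughout, $W$ bounds the numbers of wires, gates and variables of the original circuit, and exceeds a suitable absolute constant. Put $\ell=\lceil\log_2W\rceil$. The notation $\tilde O$ hides a factor $\ell^{O(1)}$ with an absolute exponent.

Let $Q(x,I)$ be the subcube of points that agree with $x$ outside $I$. To *eliminate* the bottom layer is to pass to a subcube on which each of its gates is a constant or a literal, substitute these, and merge parallel wires. This does not increase the number of wires or change the fan-outs of the remaining gates. The new weights and thresholds are signed sums of old ones. We keep the original assignment of gates to layers, so the next layer becomes the bottom one.

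We use two Lipschitz functions:
$$\psi(z)=\max\{1/W,\ \min\{1,1/|z|\}\},\qquad \chi(z)=\min\{1,\ \max\{0,2-|z|\}\}.$$
The *balance* of a gate is $\operatorname{bal}(g)=\psi(\theta/\|w\|_2)$. If $w=0$, we set $\operatorname{bal}(g)=1/W$.

Probabilities of keeping a variable alive are rounded down to powers of two. Irrational parameters and function values are replaced by sufficiently accurate rationals. This affects only constant factors.

### 4.2 Probabilistic inequalities

We use the inequalities of Chebyshev, Hoeffding and Paley–Zygmund. We also use Bonami's inequality, which gives $\mathbb E[P^4]\le81\,\mathbb E[P^2]^2$ for a polynomial $P$ of degree at most two in uniform signs [O'D14, Ch. 9].

**Theorem 4.1** (biased Littlewood–Offord inequality; see [Kle22, Lem. 2.13]). *Let $x\in\{-1,1\}^n$ have independent coordinates with means in $[-\frac12,\frac12]$. If $r$ entries of $w$ have magnitude at least $\lambda>0$, then $\langle w,x\rangle$ lies in any given interval of length $2\lambda$ with probability $O(1/\sqrt r)$.*

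**Fact 4.2** (sums of uniform variables). *Let $\alpha$ be uniform in $[-1,1]^k$, let $a\neq0$, and let $Y=\langle a,\alpha\rangle$. Then $Y$ has a density $f$ satisfying*
$$f(y)\le\min\left\{\frac1{\|a\|_2},\ \frac1{|y|},\ \frac{2\|a\|_2^2}{|y|^3}\right\}.$$
*Moreover, for every $z\in\mathbb R$,*
$$\mathbb E\,\psi(z+Y)\le O(\ell)\cdot\min\{\psi(z),\ 1/W+1/\|a\|_2\}.$$

**Proof.** The first density bound follows from Ball's theorem that hyperplane sections of the unit cube have volume at most $\sqrt2$ [Bal86]. A convolution of symmetric unimodal densities is symmetric and unimodal. Hence $|y|f(y)\le\Pr[|Y|\ge|y|/2]$, and the other two bounds follow, the last by Chebyshev's inequality.

The integral of $\psi-1/W$ is $O(\ell)$, which gives the second bound on the expectation. For the first, assume $|z|>1$. Where $|z+Y|\ge|z|/2$, we have $\psi(z+Y)\le2\psi(z)$. Elsewhere $|Y|\ge|z|/2$, so the density is at most $2/|z|\le2\psi(z)$. ∎

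### 4.3 Conditional expectations

For constant $k$, there are explicit $k$-wise independent sample spaces of size $\operatorname{poly}(n,1/p)$ for $n$ bits that each equal one with probability $p$. We also need two forms of the method of conditional expectations. The first uses the compression idea from approximate counting of knapsack solutions [GKM10, ŠVV12].

**Lemma 4.3** (one linear form per term). *Let $x\in\{-1,1\}^n$ have independent coordinates with given rational means. In time polynomial in $K$ and the input length, we can do the following.*

1. *Given $w$, compute a distribution whose distribution function is uniformly within $1/K$ of that of $\langle w,x\rangle$.*
2. *Given at most $K$ vectors $w_e$ and efficiently computable functions $f_e:\mathbb R\to[0,K]$, each nonincreasing in the distance from some point, find an outcome $x$ at which $\sum_ef_e(\langle w_e,x\rangle)$ exceeds its expectation by at most $1$.*

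**Proof.** Add the terms $w_jx_j$ one at a time. After each addition, replace the distribution by the uniform distribution on its $i/(nK)$-quantiles, for $i\in[nK]$. This moves the distribution function by at most $1/(nK)$. Adding an independent variable does not increase the distance between distribution functions, and all atoms are signed sums of weights. This proves Item 1.

The superlevel sets of $f_e$ are intervals, so an error of $\varepsilon$ in the distribution function changes $\mathbb Ef_e$ by at most $2K\varepsilon$. Take $\varepsilon=1/(4nK^2)$. Fix the coordinates one at a time, choosing the value with the smaller estimated conditional expectation. Each choice loses at most $1/n$. ∎

**Lemma 4.4** (two linear forms per term). *Let $k\le K$, and let $f:[-1,1]^k\to\mathbb R$ be a sum of at most $K$ terms $f_e(\langle a_e,\alpha\rangle,\langle a'_e,\alpha\rangle)$. Suppose that each $f_e$ is efficiently computable and $K$-Lipschitz, and that the entries of $a_e,a'_e$ have magnitude at most $K$. In time polynomial in $K$ and the input length, we can find $\alpha$ with $f(\alpha)\le\mathbb Ef+1$, where the expectation is under the uniform distribution.*

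**Proof.** We may assume that $K$ is a large integer. Round the coordinates of $\alpha$ and the entries of the vectors to multiples of $K^{-7}$. This changes $f$ by $O(K^{-3})$ everywhere. Each pair of rounded forms takes $\operatorname{poly}(K)$ values. Its joint distribution, given any partial assignment to $\alpha$, can therefore be computed by dynamic programming. Now fix the coordinates by conditional expectations. ∎

## 5 The quantified derandomization algorithm

The main results follow from the next proposition, in which $\Gamma=(W/n)\log^CW$.

**Proposition 5.1** (restriction algorithm). *For some absolute constants $c<2$ and $C$, a deterministic polynomial-time algorithm does the following. Given a depth-$d$ circuit with $n\ge\Gamma^{3c^d}$ variables and at most $W$ wires, it finds a subcube of dimension at least $n/\Gamma^{3c^d}$ and a single gate that agrees with the circuit on this subcube.*

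**Proof of Theorems 1.1 and 1.2 and Corollary 1.3.** If $n<\Gamma^{3c^d}$, any single point satisfies Theorem 1.2. Otherwise, let $(w,\theta)$ be the gate from Proposition 5.1, on $n'$ variables. Fix the $\lceil n'/2\rceil$ variables with the largest $|w_j|$. Make their contributions nonnegative if $\theta\le0$, and nonpositive otherwise. The gate is then constant on the remaining $\lfloor n'/2\rfloor$ variables, which proves Theorem 1.2.

For $W\le n^{1+\epsilon}$, the dimension is at least $n^{1-3c^d\epsilon-o(1)}>n^{1-\delta}$. The subcube thus has more than $B$ points, and the value of the circuit on it is the majority value. This proves Theorem 1.1.

Parity is not constant on any subcube of positive dimension. A circuit for parity therefore has $2\Gamma^{3c^d}>n$, which gives Corollary 1.3. ∎

We prove Proposition 5.1 by choosing a base point (Section 5.1), eliminating one layer (Section 5.2), and iterating (Section 5.3). The proof of one lemma is deferred to Section 5.4.

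### 5.1 Choosing a base point

Let $1\le\Delta,R\le W$. Consider at most $W$ gates $g=(w_g,\theta_g)$ over $n\le W$ variables, whose support sizes $m_g\ge1$ satisfy $\sum_gm_g\le\Delta n$. Call $g$ *large* if $m_g\ge\Delta R^2\ell^8$, and *small* otherwise. Define
$$b_g=\begin{cases}1+\sqrt\Delta\,R^{-1/18}&\text{if $g$ is large},\\[2pt] 1+\min\{\sqrt\Delta,\ \sqrt{m_g}\operatorname{bal}(g)\}&\text{if $g$ is small}.\end{cases}$$

**Lemma 5.2** (base point lemma). *Given these gates and coefficients $\lambda_g\ge0$, we can find in deterministic polynomial time a point $x$, a set $J$ of at least $n/2$ variables, and numbers $\sigma_g\ge0$ such that*
$$\sum_g\lambda_g\sigma_g=\tilde O\Big(\sum_g\lambda_gb_g\Big)$$
*and the following holds. Let $I\subseteq J$ contain each variable of $J$ with probability $p\le1/(R\sqrt\Delta\,\ell^3)$, with 3-wise independent choices. Let $X_g$ indicate that $g$ is non-constant on $Q(x,I)$, and let $k_g=|I\cap\operatorname{supp}w_g|$. Then:*

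1. *$\mathbb E[X_g]\le p\,\sigma_g$.*
2. *$\mathbb E[X_g(k_g-1)_+]\le p^2m_g\sigma_g$.*
3. *If $g$ is small, then $\mathbb E[X_g(k_g-2)_+]\le p^3m_g^2\sigma_g$.*

**Proof.** Normalize so that $\sum_g\lambda_gb_g=1$. In particular, $\sum_g\lambda_g\le1$.

**Step 1: Removing heavy columns.** Start with $J=[n]$ and with every gate *active*. Let $w_g^J$ be the restriction of $w_g$ to $J$. Each active gate is in an *epoch*, and $\nu_g$ denotes the value of $\|w_g^J\|_2$ at the start of that epoch. Put $T=2\ell^2$. As long as some $j\in J$ satisfies
$$\sum_{g\text{ active}}\frac{m_g}\Delta\cdot\frac{w_{gj}^2}{\nu_g^2}>2T,$$
delete it from $J$. After each deletion, every active gate with $\|w_g^J\|_2\le\nu_g/2$ ends its epoch. If $w_g^J=0$, the gate becomes inactive. Otherwise, if it has completed $T$ epochs, it becomes inactive and is called *deep*. In the remaining case it starts a new epoch.

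One epoch of $g$ contributes at most $m_g/\Delta$ to the sums at the deleted columns. These sums total at most $Tn$, so $|J|\ge n/2$. At the end, every $j\in J$ satisfies
$$\sum_{g\text{ active}}\frac{m_g}\Delta\cdot\frac{w_{gj}^2}{\|w_g^J\|_2^2}\le16\ell^2.\tag{5.1}$$

Assign the variables outside $J$ uniformly at random, and let $\theta'_g$ be the resulting thresholds.

Consider a deep gate. An epoch that starts at norm $\nu$ deletes a weight of magnitude in $[\nu/(2\sqrt W),\nu]$, and $2\ell$ epochs reduce the norm by a factor of at least $W^2$. Taking one such weight from every $(2\ell)$-th epoch, starting with the first, gives magnitudes $u_1,\dots,u_\ell$ with
$$u_{i+1}\le u_i/4,\qquad \|w_g^J\|_1\le u_\ell/2.$$
Distinct sign patterns on these weights give sums that differ by more than $u_\ell$. Hence $\Pr[|\theta'_g|\le\|w_g^J\|_1]\le2^{-\ell}\le1/W$.

For any gate, $\theta'_g$ has mean $\theta_g$ and variance at most $\|w_g\|_2^2$. Splitting according to whether $|\theta'_g|\ge|\theta_g|/2$, Chebyshev's inequality gives $\mathbb E\,\psi(\theta'_g/\|w_g\|_2)\le6\operatorname{bal}(g)$. By Lemma 4.3, we can find an assignment with
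$$\sum_{g\text{ deep}}\lambda_gW\cdot\mathbf 1\big[|\theta'_g|\le\|w_g^J\|_1\big]+\sum_{g\text{ small, active}}\lambda_g\min\Big\{\sqrt\Delta,\ \sqrt{m_g}\,\psi\big(\theta'_g/\|w_g\|_2\big)\Big\}=O(1).$$
Set $\sigma_g=W$ for deep gates with $|\theta'_g|\le\|w_g^J\|_1$. All other inactive gates are now constant, and we set $\sigma_g=0$ for them. Inactive gates contribute $O(1)$ to $\sum_g\lambda_g\sigma_g$.

In Steps 2–4, all gates are active ones. We reuse $(w_g,\theta_g)$ for $(w_g^J,\theta'_g)$, rescaled by a power of two so that $1\le\|w_g\|_2<2$. The numbers $m_g$ are unchanged. Since restricting to $J$ did not increase the norm,
$$\sum_{g\text{ small}}\lambda_g\min\{\sqrt\Delta,\ \sqrt{m_g}\,\psi(\theta_g)\}=O(1).\tag{5.2}$$

**Step 2: Defining the two shifts.** Let $S_g$ be the largest power of two that is at most $\sqrt{m_g/\Delta}/\ell^2$. For a large gate, $S_g/(8R)\ge\ell$. Put
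$$v_g=\frac{S_gw_g}{\|w_g\|_2^2},\qquad M_{hi}=\frac{\langle w_h,v_i\rangle}{S_h}.$$
Then $M_{hh}=1$ and $|M_{hi}|\le\operatorname{poly}(W)$. By (5.1), $\sum_gv_{gj}^2\le16/\ell^2$ for every $j\in J$.

Let $\kappa=R^{1/9}$ and $\beta=R^{-2/3}$. Call a gate $h$ *isolated* if $\sum_iM_{hi}^2\le\kappa$. Let $\alpha$ and $\alpha'$ have independent coordinates, uniform in $[-1,1]$. The first shift is $\mu^{(1)}=\sum_i\alpha_iv_i$. It determines
$$t_h=\frac{\langle w_h,\mu^{(1)}\rangle-\theta_h}{S_h}=\sum_iM_{hi}\alpha_i-\frac{\theta_h}{S_h},\qquad A=\{i\text{ isolated}:|t_i|\le1/R\}.$$
The second shift is $\mu^{(2)}=\beta\sum_{i\in A}\alpha'_iv_i$. Put $\mu=\mu^{(1)}+\mu^{(2)}$ and $z_h=\langle w_h,\mu\rangle-\theta_h$, so that
$$z_h/S_h=t_h+\beta\sum_{i\in A}M_{hi}\alpha'_i.$$
Finally, define $F_h(z)=\psi(z)$ for small $h$, and $F_h(z)=\psi(z)\,\chi(4Rz/S_h)$ for large $h$.

**Step 3: Finding good shifts.** We will find $\alpha$ and $\alpha'$ such that
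$$\|\mu\|_\infty\le\tfrac12\qquad\text{and}\qquad\sum_h\lambda_h\sqrt{m_h}\,F_h(z_h)=\tilde O(1).\tag{5.3}$$
For each $h$, we define a function $G_h(\alpha)$ with $\mathbb E_{\alpha'}F_h(z_h)\le O(\ell)\,G_h(\alpha)$, and then bound $\mathbb E_\alpha G_h$.

*Case 1: $h$ is small, or is not isolated.* Take $G_h=\psi(S_ht_h)$. The required inequality follows from Fact 4.2. Applying that fact again,
$$\mathbb E_\alpha G_h\le O(\ell)\cdot\min\Big\{\psi(\theta_h),\ \frac1W+\frac1{S_h(\sum_iM_{hi}^2)^{1/2}}\Big\}.$$
Recall that $\sqrt{m_h}/S_h=\tilde O(\sqrt\Delta)$. For small $h$, we obtain
$$\sqrt{m_h}\,\mathbb EG_h=\tilde O\big(1+\min\{\sqrt\Delta,\sqrt{m_h}\,\psi(\theta_h)\}\big).$$
For large, non-isolated $h$, we obtain $\sqrt{m_h}\,\mathbb EG_h=\tilde O(1+\sqrt{\Delta/\kappa})=\tilde O(b_h)$.

*Case 2: $h$ is large and isolated.* Let $P_h$ be the set of isolated gates $i$ with $M_{hi}M_{ih}>1/2$. Note that $h\in P_h$. Every $i\in P_h$ has $|M_{ih}|\le\sqrt\kappa$, and hence $|M_{hi}|>1/(2\sqrt\kappa)$. It follows that $|P_h|\le4\kappa^2$.

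The function $F_h$ has integral $O(\ell)$ and vanishes when $|z|\ge S_h/(2R)$. So it suffices to bound the density of $z_h/S_h$, given $\alpha$, on the interval $[-\frac1{2R},\frac1{2R}]$.

- If $A$ meets $P_h$, this density is at most $2\sqrt\kappa/\beta$, by Fact 4.2.
- Otherwise $h\notin A$, so $|t_h|>1/R$. To reach the interval, the second shift must move $t_h$ by at least $|t_h|/2$. By Fact 4.2, the density there is $O(\beta^2\sum_{i\in A}M_{hi}^2/|t_h|^3)$. If this sum is zero, the interval is never reached.

We can therefore take
$$G_h=\frac1{S_h}\Bigg(\frac{\sqrt\kappa}\beta\sum_{i\in P_h}\chi(Rt_i)+\beta^2\sum_{\substack{i\notin P_h\\ i\text{ isolated}}}\frac{M_{hi}^2\,\chi(Rt_i)}{\max\{1/R,|t_h|\}^3}\Bigg).$$

Each $t_i$ has density at most $1/2$, so $\mathbb E\chi(Rt_i)=O(1/R)$. For an isolated $i\notin P_h$, condition on all coordinates of $\alpha$ other than $\alpha_h$ and $\alpha_i$. The map $(\alpha_h,\alpha_i)\mapsto(t_h,t_i)$ has determinant $1-M_{hi}M_{ih}\ge1/2$. The joint density of $(t_h,t_i)$ is thus at most $1/2$, and
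$$\mathbb E\,\frac{\chi(Rt_i)}{\max\{1/R,|t_h|\}^3}\le\frac12\cdot\frac3R\cdot3R^2=O(R).$$
Consequently,
$$S_h\,\mathbb EG_h=O\Big(\frac{\kappa^{5/2}}{\beta R}+\beta^2\kappa R\Big)=O(R^{-1/18}),$$
and $\sqrt{m_h}\,\mathbb EG_h=\tilde O(b_h)$.

*Derandomization.* The two cases and (5.2) give $\mathbb E\sum_h\lambda_h\sqrt{m_h}\,G_h=\tilde O(1)$. Add to this objective the penalty
$$W\sum_{j\in J}\min\{1,(8|\mu^{(1)}_j|-1)_+\}.$$
By Hoeffding's inequality, $\Pr[|\mu_j^{(1)}|>1/8]\le W^{-3}$, so the penalty has expectation at most $1$. Every term of the objective is a $\operatorname{poly}(W)$-Lipschitz function of at most two linear forms in $\alpha$. Lemma 4.4 finds $\alpha$ at which the objective is $\tilde O(1)<W$. In particular, $\|\mu^{(1)}\|_\infty<1/4$.

Now $A$ is fixed. Apply Lemma 4.4 in the variables $\alpha'$ to $\sum_h\lambda_h\sqrt{m_h}F_h(z_h)$, plus the same penalty for $\mu^{(2)}$. This gives (5.3).

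**Step 4: Rounding.** Let $x\in\{-1,1\}^J$ have independent coordinates with mean vector $\mu$. Fix a gate and omit its subscript. Put $y=\langle w,x\rangle-\theta$. For $j\in\operatorname{supp}w$, put $s_j=\min\{1,2|w_j|/|y|\}$, with $s_j=1$ if $y=0$. Call the gate *far* if it is large and $|y|\ge S/(8R)$. Define
$$\sigma=\begin{cases}1&\text{if the gate is far},\\ 1+\sum_js_j&\text{otherwise}.\end{cases}$$

We claim that $\mathbb E\sigma=\tilde O(1+\sqrt m\,F(z))$. By Hoeffding's inequality, $|y-z|\le\ell$ except with probability $W^{-2}$, and the exceptional event contributes $O(1)$. If the gate is large and $|z|\ge S/(4R)$, then it is far outside that event, and the claim follows. In all other cases $F(z)=\psi(z)$, and there are two possibilities.

- If $|z|\ge2\ell$, then outside the exceptional event $\sum_js_j\le4\|w\|_1/|z|\le8\sqrt m\,\psi(z)$.
- If $|z|<2\ell$, then $\psi(z)\ge1/(2\ell)$. Let $w_j$ be the weight of $r$-th largest magnitude. Theorem 4.1 gives $\Pr[|y|\le2^a|w_j|]=O(2^a/\sqrt r)$ for every integer $a\ge0$. Summing over $a\le\ell$ gives $\mathbb Es_j=O(\ell/\sqrt r)$. Hence $\mathbb E\sum_js_j=O(\ell\sqrt m)$.

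This proves the claim. Since $\sigma$ is nonincreasing in $|y|$, Lemma 4.3 and (5.3) let us find $x$ with $\sum_g\lambda_g\sigma_g=\tilde O(1)$. Complete $x$ with the assignment from Step 1.

**Step 5: Verifying Items 1–3.** Suppose that an active gate is not far. If it is non-constant on $Q(x,I)$, then $\sum_{j\in I}2|w_j|\ge|y|$. Hence
$$X_g\le\sum_{j\in I\cap\operatorname{supp}w}s_j.$$
Multiplying by $k_g-1$, or by $(k_g-1)(k_g-2)$, turns the right side into a sum over ordered pairs, or triples, of distinct live variables. Taking expectations proves Items 1–3. The same argument with all $s_j=1$ covers the gates with $\sigma_g=W$.

Suppose that the gate is far. The sum $Z=\sum_{j\in I}|w_j|$ has mean at most $2p\sqrt m\le|y|/8$ and variance at most $4p$. If $X_g=1$, then $Z\ge|y|/2$. Even after omitting any one coordinate $j$, the sum is then at least $|y|/2-2\ge|y|/4$. By Chebyshev's inequality, this has probability at most $256p/y^2\le p$. By 3-wise independence, the bound also holds conditioned on $j\in I$. This proves Item 1, and summing over $j$ proves Item 2. ∎

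### 5.2 Eliminating one layer

For a multilinear polynomial $P$ in uniform signs, let $\rho(P)=\operatorname{Var}(P)/\mathbb E[P^2]$, with $\rho(0)=0$. A gate $G=(w,\theta)$ satisfies
$$\operatorname{bal}(G)\le1/W+\sqrt{2\rho(\langle w,x\rangle-\theta)}.\tag{5.4}$$

The next lemma is proved in Section 5.4.

**Lemma 5.3** (unbalancing lemma). *There is an absolute constant $\eta_0\in(0,1)$ such that the following can be done in deterministic polynomial time. We are given polynomials $P_G$ of degree at most two over a set $U$ of variables, coefficients $o_G\ge0$, and disjoint sets $V_1,\dots,V_K\subseteq U$. We find an index $k$ and an assignment to $U\setminus V_k$ such that the restricted polynomials $P'_G$ satisfy*
$$\sum_Go_G\sqrt{\rho(P'_G)}\le2K^{-\eta_0}\sum_Go_G.$$

Put $\eta=\eta_0/90$.

**Proposition 5.4** (eliminating a layer). *For some $\Lambda=\ell^{O(1)}$, the following holds. Suppose that a circuit has $n$ variables, at most $W$ wires, and at most $\Delta n$ input wires. Let $H\ge W/n$, and assume that $1\le\Delta\le H\le W$ and $n\ge\Lambda\Delta^{3/2}$. In deterministic polynomial time we can eliminate the bottom layer, leaving $n'\ge n/(\Lambda\Delta^{3/2})$ variables, in either of two modes.*

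- ***Mode A.** At most $\Lambda H\sqrt\Delta\,n'$ input wires remain, and the new bottom layer satisfies $\sum_Go_G\operatorname{bal}(G)\le\Lambda\Delta^{-\eta}W$.*
- ***Mode B.** Suppose that $1\le R\le\Delta^{1/5}$ and that the current bottom layer satisfies $\sum_go_g\operatorname{bal}(g)\le W/R^2$. Then at most $\Lambda H\sqrt\Delta\,R^{-1/18}n'$ input wires remain.*

**Proof.** We ignore bottom gates with weight vector zero, since they are constant. The others satisfy $\sum_gm_g\le\Delta n$ and $\sum_go_g\le W$.

In both modes we apply Lemma 5.2, sample $I$, and delete some of its elements to obtain a set $U$. For $j\in U$, define $e_j$ as the number of wires from $j$ to gates above the bottom layer, plus the sum of $o_g$ over the bottom gates $g$ that read $j$ and have $X_g=1$. If the layer is eliminated with live set $V\subseteq U$, then at most $e(V)=\sum_{j\in V}e_j$ input wires remain.

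Below, $\Lambda_1\ge\ell^3$ is a sufficiently large power of $\ell$. Both choices of $p$ meet the hypothesis of Lemma 5.2.

**Mode B.** Use the coefficients
$$\lambda_g=\frac{o_gR^{1/18}}W+\frac{m_g}{\Delta n}.$$
Small gates have $\sqrt{m_g}\le\sqrt\Delta R\ell^4$. The hypothesis on balance therefore gives $\sum_g\lambda_gb_g=\tilde O(\sqrt\Delta)$, and so
$$\sum_go_g\sigma_g\le\Lambda_1W\sqrt\Delta\,R^{-1/18},\qquad\sum_gm_g\sigma_g\le\Lambda_1n\Delta^{3/2}.$$
Take $p=1/(8\Lambda_1\Delta^{3/2})$. Each gate with $X_g=1$ marks all but one of its variables in $I$. Let $U$ be the set of unmarked elements of $I$. On $Q(x,U)$, every bottom gate is a constant or a literal.

By Item 2 of Lemma 5.2, $\mathbb E|U|\ge pn/2-pn/8$. Put $E=H\sqrt\Delta R^{-1/18}$, and note that $E\ge\Delta$. By Item 1,
$$\mathbb E\,e(U)\le p\Delta n+p\Lambda_1nE\le2p\Lambda_1nE.$$
Enumerating the sample space of $I$ finds an outcome with $|U|-e(U)/(16\Lambda_1E)\ge pn/4$. This gives both required bounds, with $n'=|U|$.

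**Mode A: reducing gates to two variables.** Take $R=\Delta^{1/5}$ and $L=R^{1/18}=\Delta^{1/90}$. Use the coefficients $\lambda_g=o_g/W+m_g/(\Delta n)$ for small gates, and $\lambda_g=o_g/W+Lm_g/(\Delta n)$ for large gates. Then $\sum_g\lambda_gb_g=O(\sqrt\Delta)$, and so
$$\sum_go_g\sigma_g\le\Lambda_1W\sqrt\Delta,\qquad\sum_{g\text{ small}}m_g\sigma_g\le\Lambda_1n\Delta^{3/2},\qquad\sum_{g\text{ large}}m_g\sigma_g\le\frac{\Lambda_1n\Delta^{3/2}}L.$$
Take $p=L/(16\ell^8\Lambda_1\Delta^{3/2})$. Among the gates with $X_g=1$, each large gate marks all but one of its variables in $I$, and each small gate marks all but two. Let $U$ be the set of unmarked elements.

By Item 2, the large gates mark at most $pn/16$ variables in expectation. By Item 3, the small gates mark at most
$$p^3\cdot\Delta R^2\ell^8\cdot\Lambda_1n\Delta^{3/2}\le pn\cdot L^2\Delta^{-1/10}/16\le pn/16.$$

Form a multigraph on $U$ with one edge for each gate that has $X_g=1$ and reads two variables of $U$. Let $f$ be the number of edges. Item 2 gives $\mathbb Ef\le pnL/16$, and Item 1 gives $\mathbb E\,e(U)\le3p\Lambda_1nH\sqrt\Delta$. Enumeration thus finds an outcome with
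$$|U|-\frac fL-\frac{e(U)}{48\Lambda_1H\sqrt\Delta}\ge\frac{pn}4.$$
In particular, $f\le L|U|$ and $e(U)=\tilde O(H\sqrt\Delta)\,|U|$. For sufficiently large $\Lambda$, we also have $|U|\ge36L$.

**Mode A: unbalancing the next layer.** Set aside the vertices of degree greater than $8L$, and those with $e_j>4e(U)/|U|$. At least $|U|/2$ vertices remain. Among any $|U|/4$ of them, the greedy algorithm finds an independent set of size
$$s=\lceil|U|/(36L)\rceil\le|U|/(18L).$$
We can therefore extract $K=\lceil L\rceil$ disjoint independent sets $V_1,\dots,V_K$, each of size $s$.

On $Q(x,U)$, every bottom gate depends on at most two variables. For each gate $G$ in the next layer, its weighted input sum minus its threshold is thus a polynomial $P_G$ of degree at most two over $U$. Apply Lemma 5.3 to these polynomials, using the fan-outs as coefficients.

The chosen set $V_k$ is independent, so the restriction turns every bottom gate into a constant or a literal. The number of live variables is $s\ge pn/(144L)\ge n/(\Lambda\Delta^{3/2})$, and $e(V_k)\le\Lambda H\sqrt\Delta\,s$. Each restricted polynomial is exactly the new affine form of its gate. Hence (5.4) gives
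$$\sum_Go_G\operatorname{bal}(G)\le1+3L^{-\eta_0}W\le\Lambda\Delta^{-\eta}W.\qquad∎$$

### 5.3 Eliminating all layers

**Proof of Proposition 5.1.** Put $\xi=\eta/144$ and $c=\sqrt{4-\xi/2}<2$. Choose $C$ so that $\Gamma\ge\Lambda^{10/\xi}$.

Say that a circuit is *$D$-sparse* if it has at least $W/D^3$ live variables and at most $D^{2-\xi}$ input wires per live variable. The original circuit is $\Gamma$-sparse.

Let $D\ge\Gamma$ and $D'=D^{c^2}$, and assume $(D')^3\le W$. We show that eliminating two layers turns a $D$-sparse circuit into a $D'$-sparse circuit. Note that $\Lambda\le D^{\xi/10}$.

First apply Mode A with $H=D^3$ and $\Delta=D^{2-\xi}$. Afterwards, we may use the parameters
$$H_2=\Lambda D^{6-3\xi/2},\qquad\Delta_2=\Lambda D^{4-\xi/2}.$$
The new bottom layer satisfies
$$\sum_Go_G\operatorname{bal}(G)\le\Lambda D^{-(2-\xi)\eta}W\le D^{-\eta}W.$$

Next apply Mode B with $H_2$, $\Delta_2$ and $R=D^{\eta/2}$, so that $R^{-1/18}=D^{-4\xi}$. Let $n''$ be the number of remaining variables. Then
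$$\frac W{n''}\le\Lambda H_2\Delta_2^{3/2}=\Lambda^{7/2}D^{12-9\xi/4}\le D^{12-3\xi/2}=(D')^3.$$
The number of input wires per variable is at most
$$\Lambda H_2\sqrt{\Delta_2}\,D^{-4\xi}=\Lambda^{5/2}D^{8-23\xi/4}\le D^{8-5\xi}\le(D')^{2-\xi}.$$
In both applications, $\Lambda H\Delta^{3/2}\le(D')^3\le W$. This ensures that $H\le W$ and that there are at least $\Lambda\Delta^{3/2}$ variables, as Proposition 5.4 requires.

Repeat this $\lfloor d/2\rfloor$ times. The condition $(D')^3\le W$ holds throughout, because $\Gamma^{3c^d}\le n\le W$. At least $d-1$ layers are eliminated, so the circuit becomes a single gate, a literal or a constant. At least $W/\Gamma^{3c^d}\ge n/\Gamma^{3c^d}$ variables remain.

There are at most $d\le W$ eliminations, and all weights remain signed sums of the original weights and thresholds. The running time is therefore a fixed polynomial in $W$ and the input length. ∎

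### 5.4 Proof of the unbalancing lemma

Block restrictions were used to simplify polynomial threshold functions by Kane [Kan14] and by Kabanets, Kane and Lu [KKL17], and were derandomized in [KL18]. We follow their idea of tracking a potential through successive restrictions. We settle for a small exponent so that each round needs only constant-wise independence.

Put $\gamma=1/2000$ and $1/q=64\cdot500^{2000}$.

**Claim 5.5** (one round). *Let $P$ have degree at most two. Let $I$ be a random set that contains each variable with probability at most $q$. Let $z$ be an 8-wise independent uniform sign vector, independent of $I$. If $P'$ is obtained by fixing the variables outside $I$ according to $z$, then*
$$\mathbb E\,\rho(P')^\gamma\le0.998\,\rho(P)^\gamma.$$

**Proof.** The case $P=0$ is trivial. Normalize so that $\mathbb E[P^2]=1$, and put $v=\rho(P)=\operatorname{Var}(P)$. Let $u'$ and $v'$ be the mean and variance of $P'$, and let $Y=P(z)-u'$. Expanding in monomials gives
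$$\mathbb Ev'=\mathbb EY^2=\sum_S\hat P(S)^2\Pr[S\cap I\ne\emptyset]\le2qv.$$

If $|P(z)|\ge1/2$, then $|Y|\ge1/4$ or $|u'|\ge1/4$. In either case, $\rho(P')\le16(v'+Y^2)$. By Jensen's inequality,
$$\mathbb E\,\rho(P')^\gamma\le\Pr[|P(z)|<1/2]+(64qv)^\gamma=\Pr[|P(z)|<1/2]+0.002\,v^\gamma.$$
It remains to bound the probability on the right by $0.996\,v^\gamma$.

- If $v\le1/64$, then $|\mathbb EP|\ge0.99$. Chebyshev's inequality bounds the probability by $5v\le\frac58v^\gamma$.
- If $v>1/64$, then the Bonami and Paley–Zygmund inequalities bound it by $1-(3/4)^2/81=143/144$. This is at most $0.996\cdot64^{-\gamma}\le0.996\,v^\gamma$.

All moments used have degree at most eight in $z$. ∎

**Proof of Lemma 5.3.** Let $r=\lfloor\log_{1/q}K\rfloor$. Keep $q^{-r}$ of the sets, and fix all variables outside them arbitrarily. At this point the potential $\sum_Go_G\rho(P_G)^\gamma$ is at most $\sum_Go_G$.

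In each of $r$ rounds, split the remaining sets into $1/q$ groups containing equally many sets. Let $I$ be the union of a uniformly random group. By Claim 5.5, some choice of the group and of $z$ multiplies the potential by at most $0.998$. There are polynomially many choices, and $\rho$ can be computed from the coefficients. Allowing for numerical error, we find a choice that achieves a factor of $0.999$.

After $r$ rounds, one set remains. Put $\eta_0=\ln(1/0.999)/\ln(1/q)$. The lemma follows from $0.999^r\le2K^{-\eta_0}$ and $\sqrt\rho\le\rho^\gamma$. ∎

## 6 Explicit bounds for small depth

**Proof of Theorem 1.4.** We use only Mode B of Proposition 5.4 with $R=1$, for which the hypothesis on balance always holds. Put $\Gamma_0=\Lambda^2W/n$. Define $h_0=r_0=1$ and
$$h_{i+1}=h_i+\tfrac32r_i,\qquad r_{i+1}=h_i+\tfrac12r_i.$$
Solving the recurrence gives $h_i=1+a_i$, and clearly $1\le r_i\le h_i$.

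By induction, after $i$ eliminations we may take $H=\Gamma_0^{h_i}/\Lambda^2$ and $\Delta=\Gamma_0^{r_i}/\Lambda^2$. Indeed, these values satisfy
$$\Lambda H\Delta^{3/2}\le\Gamma_0^{h_{i+1}}/\Lambda^2,\qquad\Lambda H\sqrt\Delta=\Gamma_0^{r_{i+1}}/\Lambda^2.$$
Thus, whenever $n\ge\Gamma_0^{a_i}$, we can eliminate $i$ layers and keep at least $n/\Gamma_0^{a_i}\ge n^{1-a_i\epsilon-o(1)}$ variables. Taking $i=d-1$ and finishing as in the proof of Theorem 1.1 gives the first assertion.

For the second assertion, take $i=d-2$. We use the standard averaging argument for gates of small weight [HMPST93]. Let the output gate be $(v,\theta)$, with $\|v\|_1+|\theta|\le V=\operatorname{poly}(n)$. Let $f=\sum_gv_gg-\theta+\frac12$, where $g$ ranges over its inputs. The sign of $f$ is the output of the circuit, and $\frac12\le|f|\le V+\frac12$.

For large $n$, the exceptional inputs form at most a $1/(8V+8)$ fraction of the subcube. The mean of $f$ on the subcube therefore has magnitude at least $3/8$, and its sign is the majority output. Each $g$ is now a single gate over the live variables, a literal or a constant. By Item 1 of Lemma 4.3, we can estimate each $\mathbb Eg$ to within $1/(4V)$. This determines the sign of $\mathbb Ef$. ∎

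## 7 The remaining gap

The parity circuits of [PS94] show that Theorem 1.2 cannot hold with $c<\phi$. Constant subcubes alone therefore cannot reach the base $1.61$ in the theorem of [CT19], and our results do not imply $\mathcal{NEXP}\not\subseteq\mathcal{TC}^0$.

**Open Problem 1** (reaching the golden ratio). *Does Theorem 1.2 hold for every $c>\phi$, possibly with a larger constant in place of $3$?*
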